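\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\renewcommand{\P}{\mathbf{P}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hom}{\mathop{\mathrm{Hom}}\nolimits}
\newcommand{\PGL}{\mathop{\mathrm{PGL}}\nolimits}
\renewcommand{\epsilon}{\varepsilon}

\title{On the variation of hyperplane sections of Fano and rationally connected manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the anticanonical divisors of any Fano manifold of dimension $n\ge 3$ with very ample anticanonical bundle vary maximally in moduli, and that the period map of such a manifold has generic rank at least $h^{n-1,1}$. Maximal variation also holds for all its hyperplane sections of positive geometric genus, in any complete embedding. On an arbitrary rationally connected manifold of dimension $n\ge3$, it holds for such sections as soon as they are not of general type.
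\end{abstract}

\section*{Introduction}

How many moduli do the hyperplane sections of a projective manifold $X\subset\P^r$ have? The obvious upper bound is $r$ minus the dimension of the group of projective automorphisms of $X$. When it is attained, one speaks of \emph{maximal variation}. Harris, Mazur and Pandharipande \cite{HMP} raised the question for smooth hypersurfaces. It was studied for general hypersurfaces in \cite{vOV}, and has recently been answered for all smooth hypersurfaces of degree at least $4$ in \cite{BMMN}.

Beauville \cite{Bea25} posed the problem for an arbitrary linear system. He treated $K3$ surfaces (see also \cite{DH}), hyperk\"ahler manifolds and abelian varieties. Bricalli and Pirola \cite{BP} then used Hodge theory and Lefschetz pencils to exhibit a broad class of manifolds on which \emph{every} very ample system has maximal variation. Further references can be found in \cite{FG}. No statement of that kind holds for all Fano manifolds: maximal variation already fails for cubic surfaces and for intersections of two quadrics.

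The most natural linear system on a Fano manifold is the anticanonical one, whose smooth members are Calabi--Yau. Here maximal variation means that multiplication by a general anticanonical section
\[
\H^{n-1,1}(X)\longrightarrow \H^1(X,T_X),\qquad n=\dim X,
\]
is injective. For threefolds this map is considered in \cite{BF}. Its source is the tangent space to the family of Fano threefolds containing a given $K3$ surface \cite{Bea04,Mar}. To our knowledge, injectivity was not known in general, and for $n\ge4$ neither was the inequality $h^{n-1,1}(X)\le h^1(X,T_X)$.

Theorem \ref{theo:main} settles the problem for every Fano manifold of dimension $n\ge3$ with $-K_X$ very ample, and for every very ample system on it whose members have positive geometric genus. No generality assumption is made on $X$, and no classification is used. The theorem also covers the hyperplane sections of any rationally connected manifold of dimension $n\ge 3$, provided they have positive geometric genus and are not of general type. The same method bounds from below the rank of the period map of a Fano manifold (Theorem \ref{theo:periods}).

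The proof has two independent parts. The first is transcendental. If a very general hyperplane section $D$ moves in $X$ with constant moduli, then the mixed Hodge structure of $X\setminus D$ stays constant, by a variant of an argument of Griffiths \cite{Gri}. The motion therefore defines a class in $\H^1(X,T_X(-1))$ which is annihilated by all adjoint forms. This condition no longer involves $D$. The second part is projective, and shows that such a class is zero.

Section \ref{sec:prelim} fixes the notation (\S\ref{ssec:gen}) and reviews the moduli map (\S\ref{ssec:moduli}) and the Hodge theory of pairs (\S\ref{ssec:hodge}). The results are stated at the beginning of \S\ref{sec:main}. The transcendental part occupies \S\ref{ssec:constant}, the projective part \S\S\ref{ssec:operators}--\ref{ssec:adjoint}, and the two are combined in \S\ref{ssec:proof}.

\section{Hyperplane sections and their moduli}\label{sec:prelim}

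\subsection{Generalities}\label{ssec:gen}

Throughout, $X$ is a connected complex projective manifold of dimension $n$ with canonical bundle $K$, and $L$ is a very ample line bundle on $X$. We set
\[
M=K\otimes L,\qquad V=\H^0(X,L),\qquad W=\H^0(X,M),
\]
and regard $X$ as embedded in $\P^r$ by $|L|$. The elements of $W$ are the \emph{adjoint forms}. We always assume
\begin{equation}\label{eq:hyp}
n\ge3,\qquad \H^i(X,\O_X)=0\ \text{ for } i>0,\qquad W\neq0 .
\end{equation}
The second condition holds if $X$ is rationally connected, for instance Fano. By Hodge symmetry and Serre duality it gives
\begin{equation}\label{eq:van}
\H^0(X,K)=\H^1(X,K)=0,\qquad \H^0(X,K\otimes T_X)=\H^0(X,\Omega^{n-1}_X)=0 .
\end{equation}

Let $U\subset|L|$ be the open set of smooth divisors, and let $D\in U$. By \eqref{eq:van}, restriction identifies $W$ with $\H^0(D,K_D)$, so the last condition in \eqref{eq:hyp} says that $p_g(D)>0$. The restriction $V\to\H^0(D,L|_D)$ is onto. By the Lefschetz hyperplane theorem, $D$ is connected and
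\begin{equation}\label{eq:vanD}
\H^1(D,\O_D)=0,\qquad \H^0(D,\Omega_D^{n-2})=0 .
\end{equation}
A non-zero adjoint form embeds $T_D$ in $\Omega^{n-2}_D$, and $L^{-1}\otimes T_X$ in $\Omega_X^{n-1}$. Hence neither $T_D$ nor $L^{-1}\otimes T_X$ has non-zero sections.

Finally, \emph{$X$ is not covered by lines}. Indeed, a general member $\ell$ of a covering family of lines is free, so $K\cdot\ell\le-2$ and $M\cdot\ell<0$, which contradicts $W\ne0$.

\subsection{The moduli map}\label{ssec:moduli}

Let $s\in V$ be an equation of $D\in U$. The tangent space to $U$ at $D$ is $\H^0(D,L|_D)$, and there are exact sequences
\begin{gather}
0\to T_X(-\log D)\to T_X\to L|_D\to0,\label{eq:log1}\\
0\to L^{-1}\otimes T_X\xrightarrow{\ s\ }T_X(-\log D)\to T_D\to0.\label{eq:log2}
\end{gather}
The coboundary $\theta:\H^0(D,L|_D)\to\H^1(X,T_X(-\log D))$ of \eqref{eq:log1} is the Kodaira--Spencer map of the family of pairs $(X,D)$. Its composition with the map to $\H^1(D,T_D)$ is the Kodaira--Spencer map $\kappa_D$ of the family of divisors. The kernel of $\kappa_D$ is $\H^0(D,T_X|_D)$, which contains $\H^0(X,T_X)$.

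We say that $|L|$ has \emph{maximal variation} if $\H^0(D,T_X|_D)=\H^0(X,T_X)$ for general $D$. Equivalently, the multiplication
\[
s:\H^1(X,L^{-1}\otimes T_X)\to\H^1(X,T_X)
\]
is injective for general $s$. By semicontinuity it is enough to check this for one $D\in U$. The members of $|L|$ then depend on exactly $r-h^0(X,T_X)$ moduli. If $X$ has no vector fields, this is the infinitesimal form of the definition in \cite{Bea25}.

\begin{lem}\label{lem:curve}
There is a dense Zariski open set $U'\subset U$ with the following property. For $D\in U'$ and $0\ne\xi\in\ker\kappa_D$, there is a smooth, connected, locally closed algebraic curve $C\subset U$ through $D$, tangent to $\xi$, whose members are all projectively equivalent.
\end{lem}

\begin{proof}
Let $\iota$ be the natural map from $U$ to the Hilbert scheme of $\P^r$, and let $Y$ be the closure of $\PGL(r+1)\cdot\iota(U)$. By Rosenlicht's theorem \cite{Ros}, some invariant dense open subset of $Y$ carries a morphism $\rho$ whose fibres are the orbits. This subset meets $\iota(U)$. Take for $U'$ a dense open set on which $\rho\circ\iota$ is defined and smooth onto its image.

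The vector $d\iota(\xi)\in\H^0(D,N_{D/\P^r})$ comes from a section of $T_X|_D\subset T_{\P^r}|_D$. Since $\H^1(D,\O_D)=0$ and $V\to\H^0(D,L|_D)$ is onto, the Euler sequence shows that this section extends to a vector field on $\P^r$. So $d\iota(\xi)$ is tangent to the orbit of $D$, and $\xi$ is tangent to the smooth fibre of $\rho\circ\iota$ through $D$. Choose $C$ inside this fibre.
\end{proof}

\subsection{Hodge theory of pairs}\label{ssec:hodge}

For $D\in U$, the Gysin sequence gives an extension of mixed Hodge structures
\begin{equation}\label{eq:gysin}
0\to P\to\H^n(X\setminus D,\Q)\to Q_D\to0 .
\end{equation}
Here $P=\H^n(X,\Q)/\bigl(c_1(L)\cdot\H^{n-2}(X,\Q)\bigr)$ is pure of weight $n$ and independent of $D$. The quotient $Q_D=\H^{n-1}_{\mathrm{van}}(D,\Q)(-1)$ is the twisted vanishing cohomology. It is pure of weight $n+1$, and $F^nQ_D\cong W\ne0$.

We use the following facts from Lefschetz theory \cite[Chapters 2 and 3]{Voi}. The intersection form on $Q_D$ is non-degenerate. The vanishing cycles span $Q_D$, and are conjugate up to sign under $\pi_1(U)$. For each vanishing cycle $v$, some element of $\pi_1(U)$ acts by $q\mapsto q\pm\langle q,v\rangle v$.

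By a \emph{family of pairs} $(X_t,D_t)_{t\in C}$ we mean a smooth projective morphism onto a smooth connected quasi-projective curve $C$, together with a divisor smooth over $C$. We need two standard results on such families.

\begin{theo}\label{theo:hodge}
Let $(X_t,D_t)_{t\in C}$ be a family of pairs of dimension $n$.

\smallskip\noindent
{\normalfont(i) \cite{SZ,ElZ,Sai}} The spaces $\H^n(X_t\setminus D_t,\Q)$ form an admissible variation of mixed Hodge structure on $C$. The cohomology groups of admissible variations $\mathbf H$ on $C$ carry functorial mixed Hodge structures, compatible with long exact sequences and with the restriction maps $\H^0(C,\mathbf H)\to\mathbf H_t$.

\smallskip\noindent
{\normalfont(ii) \cite[\S1.4]{Katz}} The Gauss--Manin derivative along a tangent vector to $C$ at $t$ induces a map
\[
F^n=\H^0\bigl(X_t,\Omega^n_{X_t}(\log D_t)\bigr)\longrightarrow F^{n-1}/F^n=\H^1\bigl(X_t,\Omega^{n-1}_{X_t}(\log D_t)\bigr).
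\]
Up to sign, it is the contraction with the Kodaira--Spencer class of the pair.
\end{theo}

When $D_t$ is anticanonical, (ii) is the infinitesimal Torelli theorem for the pair; see \cite{Mar,AGG}.

\section{The main theorem}\label{sec:main}

\begin{theo}\label{theo:main}
Let $X$ be a projective manifold of dimension $n\ge3$ with $\H^i(X,\O_X)=0$ for $i>0$, for instance a rationally connected one. Let $L$ be a very ample line bundle with $\H^0(X,K\otimes L)\neq0$. Assume that one of the following holds:
\begin{enumerate}
\item[\normalfont(a)] $\H^0(X,K^2\otimes L)=0$;
\item[\normalfont(b)] $K^{-1}$ is very ample.
\end{enumerate}
Then $|L|$ has maximal variation.
\end{theo}

If (a) fails, then $K_D^2=(L\otimes K^2\otimes L)|_D$ is the product of an ample and an effective line bundle for general $D$, so $D$ is of general type. If $L=K^{-1}$, then $L^{-1}\otimes T_X=\Omega_X^{n-1}$. Hence:

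\begin{cor}\label{cor:main}
{\normalfont(i)} Under the assumptions \eqref{eq:hyp}, if the smooth members of $|L|$ are not of general type, then $|L|$ has maximal variation.

\smallskip\noindent
{\normalfont(ii)} Let $X$ be a Fano manifold of dimension $n\ge3$ with $K^{-1}$ very ample. Then multiplication by a general anticanonical section embeds $\H^{n-1,1}(X)$ in $\H^1(X,T_X)$. In particular $h^{n-1,1}(X)=0$ if $X$ is infinitesimally rigid.
\end{cor}

The resulting inequality $h^{n-1,1}(X)\le h^1(X,T_X)$ can be strengthened as follows.

\begin{theo}\label{theo:periods}
Let $X$ be a Fano manifold of dimension $n\ge3$ with $K^{-1}$ very ample. Then the period map of $\H^n$, on the Kuranishi space of $X$, has generic rank at least $h^{n-1,1}(X)$.
\end{theo}

\subsection{Families with constant Hodge structures}\label{ssec:constant}

Griffiths \cite{Gri} used monodromy to show that certain intermediate Jacobians of very general hypersurfaces contain no abelian variety. We apply his idea to the torus which classifies the extensions \eqref{eq:gysin}. For $D\in U$, set
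\[
R_D=\Hom_\Q(Q_D,P)\cap F^{-1}.
\]
This is the space of rational homomorphisms sending $F^kQ_D$ to $F^{k-1}P$ for all $k$.

\begin{lem}\label{lem:generic}
One has $R_D=0$ for all $D$ outside a subset of measure zero of $U$.
\end{lem}

\begin{proof}
On the universal cover of $U$, the local system $\Hom_\Q(Q_D,P)$ has countably many sections. The locus where a given section lies in $F^{-1}$ is a closed analytic subset. Take $D$ outside the images of those loci which are proper subsets. Then every element of $R_D$ stays in $F^{-1}$ under parallel transport, so $R_D$ is stable under $\pi_1(U)$. This group acts trivially on $P$.

Suppose $0\ne h\in R_D$. There is a vanishing cycle $v$ with $z=h(v)\ne0$. Compose $h$ with the Picard--Lefschetz transformation of $v$ and subtract $h$: this shows that $\langle\,\cdot\,,v\rangle z\in R_D$. By conjugacy, the same holds with any vanishing cycle in place of $v$, and the same $z$. As the vanishing cycles span $Q_D$ and the form is non-degenerate, $R_D$ contains $\Hom_\Q(Q_D,\Q z)$.

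Some rational linear form on $Q_D$ is non-zero on $F^nQ_D$, and therefore $z\in F^{n-1}P$. Since $z$ is real, it lies in $F^{n-1}P\cap\overline{F^{n-1}P}$. This space is zero because $2(n-1)>n$, a contradiction.
\end{proof}

\begin{prop}\label{prop:flat}
Let $D\in U$ be such that $R_D=0$, and let $(X_t,D_t)_{t\in C}$ be a family of pairs having $(X,D)$ as a member. If the Hodge filtrations of $\H^n(X_t)$ and $\H^{n-1}(D_t)$ are flat, then so is the Hodge filtration of $\H^n(X_t\setminus D_t)$.
\end{prop}

\begin{proof}
A polarized integral variation with flat Hodge filtration has finite monodromy, since the monodromy preserves both a lattice and the Hodge metric. After a finite \'etale base change, the variation $\mathbf H$ with fibres $\H^n(X_t\setminus D_t,\Q)$ is thus an extension of the constant variation $Q_D$ by the constant variation $P$.

By Theorem \ref{theo:hodge}(i), the coboundary $Q_D\to\H^1(C,\Q)\otimes P$ is a morphism of mixed Hodge structures. So is the corresponding map
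\[
\H_1(C,\Q)\to\Hom_\Q(Q_D,P).
\]
As $C$ is a curve, $F^{-1}\H_1(C)=\H_1(C)$. The image of this map therefore lies in $R_D=0$.

It follows that $\H^0(C,\mathbf H)\to Q_D$ is onto, so the local system $\mathbf H$ is constant. For each $t$, the restriction $\H^0(C,\mathbf H)\to\mathbf H_t$ is a bijective morphism of mixed Hodge structures, hence an isomorphism. The assertion follows.
\end{proof}

\subsection{Differential operators}\label{ssec:operators}

In this subsection and the next, we fix a class $\eta\in\H^1(X,L^{-1}\otimes T_X)$ such that
\begin{equation}\label{eq:ann}
a\,\eta=0\ \text{ in }\ \H^1(X,K\otimes T_X)\qquad\text{for all }a\in W .
\end{equation}
Represent $\eta$ by a cocycle $(\eta_{ij})$ on an affine open cover of $X$. By \eqref{eq:ann} and \eqref{eq:van}, for each $a\in W$ there is a unique $0$-cochain $(\beta_{a,i})$ of $K\otimes T_X$ with $a\,\eta_{ij}=\beta_{a,j}-\beta_{a,i}$. For $a,b\in W$, the local sections
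\[
\gamma_{a,b}=b\,\beta_{a,i}-a\,\beta_{b,i}
\]
glue to a global section of $M\otimes K\otimes T_X$. We now make these twisted vector fields act on line bundles.

For a line bundle $G$, let $\A(G)$ be the sheaf of differential operators of order at most $1$ on $G$. It is an $\O_X$-module by left multiplication, and the symbol gives an exact sequence
\[
0\to\O_X\to\A(G)\to T_X\to0 .
\]
If $G$ is very ample, its sections generate the $1$-jets at each point. Applying operators to global sections then makes
\begin{equation}\label{eq:E}
E(G):=G^{-1}\otimes\A(G)\ \subset\ \H^0(X,G)^\vee\otimes\O_X
\end{equation}
a subbundle. Its fibre $E(G)_x$ is the affine cone over the projective tangent space at $x$, in the embedding given by $|G|$. The symbol is the quotient of $E(G)_x$ by the line corresponding to $x$.

Let $G$ be arbitrary again. By Kodaira vanishing, $\H^2(X,L^{-1})=0$, so $(\eta_{ij})$ lifts to a cocycle $(\eta^G_{ij})$ of $L^{-1}\otimes\A(G)$. Since $\H^0(X,K)=\H^1(X,K)=0$, the cochain $(\beta_{a,i})$ lifts uniquely to a cochain $(\beta^G_{a,i})$ of $K\otimes\A(G)$ with
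\[
a\,\eta^G_{ij}=\beta^G_{a,j}-\beta^G_{a,i}.
\]
We obtain global differential operators
\[
\gamma^G_{a,b}=b\,\beta^G_{a,i}-a\,\beta^G_{b,i}\ :\ G\longrightarrow M\otimes K\otimes G
\]
with symbols $\gamma_{a,b}$. They are bilinear and alternating in $(a,b)$, and satisfy
\begin{equation}\label{eq:koszul}
a\,\gamma^G_{b,c}+b\,\gamma^G_{c,a}+c\,\gamma^G_{a,b}=0 .
\end{equation}

\begin{lem}\label{lem:delta}
If $\H^1(X,L^{-1}\otimes G)=0$, there is a bilinear map
\[
W\times\H^0(X,G)\to\H^0(X,K\otimes G),\qquad(a,\sigma)\mapsto\delta_a\sigma,
\]
such that $\gamma^G_{a,b}(\sigma)=b\,\delta_a\sigma-a\,\delta_b\sigma$.
\end{lem}

\begin{proof}
The cocycle $\eta^G_{ij}(\sigma)$ of $L^{-1}\otimes G$ can be written as $e_j(\sigma)-e_i(\sigma)$, with $e_i(\sigma)$ linear in $\sigma$. The local sections
\begin{equation}\label{eq:delta}
\delta_a\sigma=\beta^G_{a,i}(\sigma)-a\,e_i(\sigma)
\end{equation}
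glue, and have the required property.
\end{proof}

The lemma applies to $G=L$, in which case $\delta_a\sigma\in W$. By \eqref{eq:van} it also applies to $G=M$.

\begin{lem}\label{lem:gamma}
If $\gamma_{a,b}=0$ for all $a,b\in W$, then $\eta=0$.
\end{lem}

\begin{proof}
Take $G=L$, and let $\sigma\in V$ be an equation of a smooth divisor $D$. The operators $\gamma^L_{a,b}$ have order zero, so $b\,\delta_a\sigma-a\,\delta_b\sigma$ vanishes on $D$. Recall that $W$ injects into $\H^0(D,M|_D)$. The endomorphism $a\mapsto\delta_a\sigma$ of $W$ is therefore, on $D$, the multiplication by a rational function. It has an eigenvector and $D$ is irreducible, so this function is constant.

Such sections $\sigma$ span $V$. Hence there is $\lambda\in V^\vee$ with $\delta_a\sigma=\lambda(\sigma)\,a$ for all $a$ and $\sigma$. Fix $a\neq0$. By \eqref{eq:delta},
\[
a^{-1}\beta^L_{a,i}(\sigma)=e_i(\sigma)+\lambda(\sigma)\qquad\text{for all }\sigma\in V .
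\]
Thus $a^{-1}\beta^L_{a,i}$ is a rational section of the subbundle $E(L)\subset V^\vee\otimes\O_X$ whose coordinates are regular. It is therefore regular, and so is its symbol $a^{-1}\beta_{a,i}$. This exhibits $(\eta_{ij})$ as a coboundary.
\end{proof}

\subsection{Classes annihilated by the adjoint forms}\label{ssec:adjoint}

\begin{prop}\label{prop:ann}
Under the assumptions of Theorem \ref{theo:main}, a class $\eta$ satisfying \eqref{eq:ann} is zero.
\end{prop}

\begin{proof}
By Lemma \ref{lem:gamma}, it suffices to show that all $\gamma_{a,b}$ vanish.

\smallskip
\emph{Case} (a). Apply Lemma \ref{lem:delta} with $G=M$. Since $\H^0(X,K\otimes M)=0$, we get $\gamma^M_{a,b}(c)=0$ for all $c\in W$. By the Leibniz rule, $\gamma_{a,b}$ kills every rational function which is a ratio of two adjoint forms.

Suppose $\gamma_{a,b}\ne0$, and consider the rational section $u=(ab)^{-1}\gamma^L_{a,b}$ of $E(L)$. By Lemma \ref{lem:delta} with $G=L$, its coordinates are
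\[
u(\sigma)=\frac{\delta_a\sigma}{a}-\frac{\delta_b\sigma}{b},\qquad\sigma\in V,
\]
so they are killed by $\gamma_{a,b}$. Let $\Gamma$ be a small integral curve, through a general point of $X$, of the field of directions defined by $\gamma_{a,b}$. Along $\Gamma$, the section $u$ is equal to a constant vector $w\in V^\vee$. The symbol of $u$ is non-zero and tangent to $\Gamma$. By the description of \eqref{eq:E}, every tangent line to $\Gamma$ passes through the point $[w]\in\P^r$. The projection from $[w]$ is then constant on $\Gamma$, so $\Gamma$ is an open subset of a line. Hence $X$ is covered by lines, contrary to \S\ref{ssec:gen}.

\smallskip
\emph{Case} (b). By the previous case, we may assume that there is a non-zero section $B\in\H^0(X,K\otimes M)$. Set $G=K^{-1}$ and $V_0=\H^0(X,G)$. Then
\begin{equation}\label{eq:BV}
B\cdot V_0\subset W,
\end{equation}
so $|M|$ defines a birational map. For $\sigma\in V_0$ we have $\gamma^G_{a,b}(\sigma)\in W$. We claim that there is a linear map $\epsilon:W\to V_0^\vee$, $a\mapsto\epsilon_a$, with
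\begin{equation}\label{eq:eps}
\gamma^G_{a,b}(\sigma)=\epsilon_a(\sigma)\,b-\epsilon_b(\sigma)\,a .
\end{equation}

In view of \eqref{eq:koszul}, this is an easy case of Green's $K_{p,1}$ theorem \cite{Gre}, and we give a direct proof. Let $X'\to X$ be a resolution of the base locus of $|M|$, and let $M'$ be the moving part. Then $W$ generates $M'$, and $M'$ is nef and big. By Kawamata--Viehweg vanishing, $\H^1(X',M'^{-1})=0$. Let $(a_k)$ be a basis of $W$, fix $\sigma$, and put $g_{kl}=\gamma^G_{a_k,a_l}(\sigma)$. We view the $a_k$ and the $g_{kl}$ as sections of $M'$. By \eqref{eq:koszul}, the quotients $g_{kl}/(a_ka_l)$ form a cocycle of $M'^{-1}$ on the cover of $X'$ by the sets $\{a_k\ne0\}$. So
\[
\frac{g_{kl}}{a_ka_l}=f_k-f_l,
\]
with $f_k$ regular on $\{a_k\neq0\}$. The function $a_kf_k=a_kf_l+g_{kl}/a_l$ is regular on $\{a_l\ne0\}$ for every $l$, so it is a constant $\epsilon_{a_k}(\sigma)$. These constants satisfy \eqref{eq:eps}. Since $\dim W\ge2$, they are determined by \eqref{eq:eps}, and so they are linear in $\sigma$. The claim is proved.

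Now consider $X$ in its anticanonical embedding, and note that it is not a linear space. The operator $\gamma^G_{a,b}$ is a section of $M\otimes E(G)$. After trivializing $M$ at a point $x$, formula \eqref{eq:eps} gives
\begin{equation}\label{eq:tangent}
b(x)\,\epsilon_a-a(x)\,\epsilon_b\in E(G)_x .
\end{equation}

Suppose that $\epsilon$ is injective. By \eqref{eq:BV}, $W=B\cdot V_0$ and $\epsilon$ is bijective. Let $x$ be a point with $B(x)\ne0$. Taking $a(x)=0\neq b(x)$ in \eqref{eq:tangent}, we see that $E(G)_x$ contains the hyperplane
\[
\{\epsilon_{B\sigma}\ :\ \sigma\in V_0,\ \sigma(x)=0\}\subset V_0^\vee .
\]
So $X$ is a hypersurface, and its Gauss map is the restriction of a projective linear isomorphism. But an anticanonically embedded hypersurface has degree $n+1$, and its Gauss map pulls $\O(1)$ back to $\O_X(n)\not\cong\O_X(1)$. This is a contradiction.

There is therefore some $b\ne0$ with $\epsilon_b=0$. By \eqref{eq:tangent}, each $\epsilon_a$ lies in $E(G)_x$ for general $x$. If $\epsilon_a\neq0$, then $X$ is a cone with vertex $[\epsilon_a]$, which is impossible as $X$ is smooth and not linear. Hence $\epsilon=0$. By \eqref{eq:E} and \eqref{eq:eps}, all the operators $\gamma^G_{a,b}$ vanish, and so do their symbols.
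\end{proof}

\subsection{Proof of the main theorem}\label{ssec:proof}

Both theorems follow from the next statement.

\begin{prop}\label{prop:rigid}
Let $D\in U$ be such that $R_D=0$, and let $(X_t,D_t)_{t\in C}$ be a family of pairs having $(X,D)$ as a member. Assume that every $(X_t,\O_{X_t}(D_t))$ satisfies the hypotheses of Theorem \ref{theo:main}, that all the $D_t$ are isomorphic, and that the Hodge filtration of $\H^n(X_t)$ is flat. Then the Kodaira--Spencer map of the family of pairs vanishes at every point of $C$.
\end{prop}

\begin{proof}
By the theorem of Fischer and Grauert, the family of the $D_t$ is locally trivial in the analytic topology. Proposition \ref{prop:flat} then shows that the Hodge filtration of $\H^n(X_t\setminus D_t)$ is flat.

Fix $t\in C$ and a tangent vector at $t$. To lighten the notation, write $(X,D)$ for $(X_t,D_t)$, and let $s$ be an equation of $D$. The Kodaira--Spencer class in $\H^1(X,T_X(-\log D))$ maps to zero in $\H^1(D,T_D)$. By \eqref{eq:log2}, it equals $s\eta$ for some $\eta\in\H^1(X,L^{-1}\otimes T_X)$.

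Let $a\in W$. The contraction of $s\eta$ with the logarithmic $n$-form $a/s$ is the image of $a\eta$ under
\[
\H^1(X,\Omega_X^{n-1})\to\H^1\bigl(X,\Omega_X^{n-1}(\log D)\bigr).
\]
It vanishes by Theorem \ref{theo:hodge}(ii). The displayed map is injective, by the residue sequence and \eqref{eq:vanD}. So $\eta$ satisfies \eqref{eq:ann}, and $\eta=0$ by Proposition \ref{prop:ann}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
By Lemma \ref{lem:generic}, we can choose $D$ with $R_D=0$ in the open set $U'$ of Lemma \ref{lem:curve}. Let $0\neq\xi\in\ker\kappa_D$, and let $C\subset U$ be the curve given by that lemma. Proposition \ref{prop:rigid} applies to the family $(X,D_t)_{t\in C}$ and gives $\theta(\xi)=0$. By \eqref{eq:log1}, $\xi$ comes from $\H^0(X,T_X)$. Thus $\H^0(D,T_X|_D)=\H^0(X,T_X)$.
\end{proof}

For Theorem \ref{theo:periods} we let $X$ vary and keep its hyperplane section fixed. The parameter space is a fibre of a flag Hilbert scheme. As in \cite[\S\S2.2 and 2.4]{CD}, we use that its tangent space is the space of sections of the twisted normal bundle, whose dimension does not depend on the hyperplane (see also \cite[\S4.5.2]{Ser}).

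\begin{proof}[Proof of Theorem \ref{theo:periods}]
Take $L=K^{-1}$ and set $h=h^{n-1,1}(X)$. Choose a hyperplane $\Pi\subset\P^r$ such that $D=X\cap\Pi$ is smooth and $R_D=0$. In the Hilbert scheme of $\P^r$, consider the open set of smooth, anticanonically embedded, linearly normal manifolds transverse to $\Pi$. Let $\mathcal H$ be its connected component containing $X$.

Let $X'\in\mathcal H$, with normal bundle $N'$. Nakano vanishing gives $\H^2(X',T_{X'})=0$. Together with the Euler sequence and Kodaira vanishing, this yields $\H^1(X',N')=0$, so $\mathcal H$ is smooth. The Euler and normal sequences twisted by $-1$ give
\begin{equation}\label{eq:normal}
0\to V^\vee\to\H^0(X',N'(-1))\to\H^1(X',T_{X'}(-1))\to0 ,
\end{equation}
and the last term has dimension $h$. The middle term is the kernel of the differential of the map $X'\mapsto X'\cap\Pi$. This map therefore has constant rank, and its fibre $\mathcal F$ over $D$ is smooth of dimension $r+1+h$.

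The group $\Sigma$ of projectivities fixing $\Pi$ pointwise is connected of dimension $r+1$, and acts on $\mathcal F$. The tangent space to the orbit of $X'$ is the subspace $V^\vee$ in \eqref{eq:normal}. So the orbits all have dimension $r+1$, and they are the leaves of a regular foliation on $\mathcal F$. By \eqref{eq:log2} and $\H^0(D,T_D)=0$, the space $\H^1(X',T_{X'}(-1))$ injects into $\H^1(X',T_{X'}(-\log D))$. Hence the foliation is the kernel of the Kodaira--Spencer map of the pairs $(X',D)$.

Let $\mathcal P$ be the period map of $\H^n$ on a small ball of $\mathcal F$ around $X$. Its fibre through $X$ is the locus where the identity of $\H^n(X,\Q)$ remains a Hodge class in $\Hom(\H^n(X,\Q),\H^n(X',\Q))$. By Cattani, Deligne and Kaplan \cite{CDK}, such a locus is algebraic. More precisely, each of its irreducible components at $X$ is a branch of an irreducible algebraic subvariety $Z\subset\mathcal F$.

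Let $\widetilde Z\to Z$ be a quasi-projective desingularization. The Hodge filtration of $\H^n$ is flat on a non-empty analytic open subset of $\widetilde Z$, hence on all of $\widetilde Z$. Any point of $\widetilde Z$ can be joined by a smooth connected algebraic curve $C$ to a point lying over $X$. By Proposition \ref{prop:rigid}, the map $C\to\mathcal F$ is everywhere tangent to the foliation, so its image lies in $\Sigma\cdot X$. Thus $Z\subset\Sigma\cdot X$.

The fibre of $\mathcal P$ therefore has dimension at most $r+1$ at $X$. By semicontinuity the same holds at nearby points, so $\mathcal P$ has generic rank at least $h$. Near $X$, the map $\mathcal P$ factors through the Kuranishi space of $X$, which is smooth. The theorem follows.
\end{proof}

\begin{rem}
(i) The assumptions $n\ge3$ and $W\ne0$ cannot be dropped from Theorem \ref{theo:main}. A smooth cubic surface has no vector fields, and its three-dimensional anticanonical system has one modulus. A smooth intersection of two quadrics in $\P^5$ has no vector fields either, and its five-dimensional system of hyperplane sections has at most two moduli.

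(ii) The bounds in Corollary \ref{cor:main}(ii) and Theorem \ref{theo:periods} are sharp. The blow-up of $\P^3$ along an elliptic quartic has $h^{2,1}(X)=h^1(X,T_X)=1$.

(iii) Conditions (a) and (b) are used only in Proposition \ref{prop:ann}. We do not know whether Theorem \ref{theo:main} holds under \eqref{eq:hyp} alone. The case not covered here is that in which $K^2\otimes L$ is effective and $K^{-1}$ is not very ample.
\end{rem}

\end{document}
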